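\documentclass[a4paper,12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Random Serial Dictatorship Has No Tractable Substitute in Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\small
A planner has to divide one unit of probability, time or money among $m$ alternatives on the basis of the rankings of $n$ agents. The rankings may contain ties. She wants a mechanism that is anonymous, ex post efficient and strategyproof. Random serial dictatorship (RSD) has these properties, but its probabilities are \#P-hard to compute, and the polynomial-time rules proposed in its place do not have all three. We show that this cannot be avoided. For \emph{every} mechanism with the three properties, the probabilities are \#P-hard to compute and NP-hard to approximate within an exponential factor. This is so on any domain that contains the strict and the dichotomous preferences, although each of these two domains by itself admits a simple mechanism. The proof extends Gibbard's random dictatorship theorem to ties, by identifying a class of profiles at which the three properties force the RSD lottery. Finally, we give an axiomatic characterization of RSD on the full domain of preferences.
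\normalsize
\end{abstract}

\newpage

\section{Introduction}

We consider a voting problem in which $n$ agents rank $m$ alternatives and a planner chooses a lottery over the alternatives. Depending on the context, the weights in the lottery are chances of being elected, shares of a budget, or fractions of the time for which a facility is put to different uses. In the last two cases it is not enough to draw a winner. The planner has to know the weights themselves.

Three requirements are standard. The mechanism should treat agents symmetrically, it should put no weight on a Pareto dominated alternative, and truthful reporting should be a dominant strategy for any agent who maximizes expected utility.\footnote{The last requirement is often called strong SD-strategyproofness, where SD stands for stochastic dominance.} We call a mechanism \emph{admissible} if it meets all three. When rankings are strict and $m\ge 3$, Gibbard \cite{gibbard} showed that the only admissible mechanism is the uniform random dictatorship. Its lottery is found by counting first places.

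Matters are different when rankings contain ties. The usual extension of random dictatorship is \emph{random serial dictatorship} (RSD), in which agents are called in random order and each keeps only her favourites among the remaining alternatives. RSD is admissible, and it is easy to draw a winner from it. However, Aziz, Brandt and Brill \cite{abb} showed that computing its probabilities is \#P-complete. Several polynomial-time rules have since been proposed \cite{aziz,stursberg,rmec}, and all of them weaken or give up strategyproofness. To our knowledge, it has remained open whether any admissible mechanism can be computed in polynomial time.

The hardness of RSD does not answer this question, because RSD is not the only admissible mechanism. For instance, one can stop calling dictators once two alternatives are left and hold a majority vote. One can also, at suitable profiles, move probability around a cycle of alternatives in a way that no agent notices. Our first result shows that at a profile where no group of agents with ties leaves room for one of these two modifications, every admissible mechanism coincides with RSD (Theorem~\ref{th:rigid}). For strict preferences this is the anonymous case of Gibbard's theorem.

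We then answer the question. Computing the probabilities of \emph{any} admissible mechanism is \#P-hard, and approximating them within a factor $n^{cm}$ is NP-hard for some constant $c>0$ (Theorem~\ref{th:hard}). We assume neither neutrality, nor any link between problems of different sizes, nor that the mechanism is a mixture of deterministic strategyproof rules. It is enough that agents may submit either a strict ranking or an approval ballot. Each kind of ballot is harmless by itself, since random dictatorship is admissible for the first and approval voting for the second. The hardness survives exponentially small violations of the three requirements (Theorem~\ref{th:robust}).\footnote{Our results do not cover house allocation, or domains in which every ranking has a bounded number $k\ge3$ of indifference classes. The proofs use strict rankings of all the alternatives, and these are not available in either case.}

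Finally, we ask what singles out RSD at all profiles. We show that it is the only admissible and neutral mechanism under which breaking a tie affects only the tied alternatives, and copying an alternative affects only its copies (Theorem~\ref{th:char}).

\section{Related Literature}

Our paper is closest to the work on the complexity of RSD. Aziz, Brandt and Brill \cite{abb} prove \#P-completeness in voting, even for dichotomous preferences, and in house allocation. Saban and Sethuraman \cite{saban} obtain the latter result independently, together with hardness of approximation in house allocation. Aziz and Mestre \cite{mestre} give parametrized algorithms. All these results concern one mechanism. Our hard profiles and the counting argument applied to them are those of \cite{abb}, with one alternative tripled. Our contribution is to show that no admissible mechanism can depart from the relevant RSD probability at these profiles. The closest positive result is the maximal recursive rule of Aziz \cite{aziz}. It is anonymous, ex post efficient and computable in polynomial time, but only weakly strategyproof.\footnote{See also Aziz and Stursberg \cite{stursberg} and Aziz, Luo and Rizkallah \cite{rmec}. Bogomolnaia, Moulin and Stong \cite{bms} study the dichotomous domain.}

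A second strand extends the random dictatorship theorem beyond strict preferences. In a cardinal framework, Dutta, Peters and Sen \cite{dps} characterize random dictatorship when each agent has a unique best alternative. Hylland \cite{hylland} and Nandeibam \cite{nandeibam} allow arbitrary ties and obtain weak random dictatorships. This leaves open how the dictator's ties are resolved, which is exactly where the computational difficulty lies. Larsson and Svensson \cite{larsson} study deterministic rules with ties. Brandl, Brandt and Suksompong \cite{bbs} and Brandl et al.\ \cite{bbeg} obtain impossibility theorems when ex post efficiency is strengthened to SD-efficiency. From Gibbard \cite{gibbard} we take the method of following the lottery along swaps of adjacent alternatives. Our Lemma~\ref{lem:signed} is a version of his theorem for signed functions, and we prove it directly.

The uniqueness of RSD has received more attention in house allocation. Basteck and Ehlers \cite{be} show that the corresponding three axioms do not characterize it there, and Ben Zaquen and Holzman \cite{bzh} study the market sizes for which they do. Basteck \cite{basteck} and Pycia and Troyan \cite{pycia} characterize it by other axioms. These results do not apply to voting. The cloning condition in our characterization is in the spirit of Tideman \cite{tideman} and Brandl, Brandt and Seedig \cite{seedig}, but concerns exact copies only.

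\section{The Model}

There is a set $N=\{1,\ldots,n\}$ of agents and a set $A$ of $m\ge 3$ alternatives. Agent $i$ has a complete and transitive preference $R_i$ over $A$. We refer to its indifference classes simply as \emph{classes}. The preference is \emph{strict} if all classes are singletons. It is \emph{dichotomous} if there are at most two classes, and we then say that $i$ \emph{approves} her top class. An \emph{upper set} of $R_i$ is a set of the form $\{y : y\,R_i\,x\}$.

Let $\cL$ be the set of strict preferences. Agents report preferences from a domain $\cD$, and we assume throughout that $\cL\subseteq\cD$. For $p\in\mathbb{R}^A$ and $U\subseteq A$ we write $p_U=\sum_{x\in U}p_x$. The unit vector of alternative $a$ is $\one_a$.

\medskip
\textbf{Mechanisms}

A mechanism $f$ assigns a lottery $f(R)$ over $A$ to each profile $R\in\cD^N$. It is
\begin{itemize}
\item \emph{anonymous} if permuting the agents' reports does not change the lottery;
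\item \emph{efficient} if $f_x(R)=0$ whenever $x$ is Pareto dominated, that is, whenever some $y$ is weakly preferred to $x$ by all agents and strictly by at least one;
\item \emph{strategyproof} if $f_U(R)\ge f_U(R_i',R_{-i})$ for all $R$, all $i$, all $R_i'\in\cD$ and all upper sets $U$ of $R_i$.
\end{itemize}
It is \emph{admissible} if it has all three properties.

\medskip
\textbf{Cells}

Fix a profile $R$ and a set $J\subseteq N$. Two alternatives belong to the same \emph{$J$-cell} if every agent in $J$ is indifferent between them. The only $\varnothing$-cell is $A$. A $J$-cell is \emph{dominated} if some alternative is weakly preferred to its members by all agents in $J$ and strictly by at least one of them. The $N$-cells are called \emph{clone sets}. They are singletons as soon as one agent has a strict preference.

\medskip
\textbf{Random serial dictatorship}

Given an order of the agents, the serial dictatorship starts from $A$ and lets each agent in turn replace the current set by her best alternatives in it. The final set is a clone set, and one of its members is drawn uniformly. RSD, denoted by $\rho$, is the average of these $n!$ mechanisms.

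Every serial dictatorship is strategyproof. An agent cannot influence the set she faces, and a truthful report guarantees her a best element of that set. It is also efficient. If $y$ Pareto dominates $x$, then $y$ survives as long as $x$ does, so an agent who strictly prefers $y$ removes $x$. Hence $\rho$ is admissible.

\section{Profiles at Which the Lottery Is Determined}

In this section, we compare an arbitrary admissible mechanism $f$ with $\rho$. The difference $f-\rho$ need not satisfy the inequalities that define strategyproofness, but it inherits the equalities that they imply. We will use only these.

\subsection{Swapping adjacent alternatives}

By a \emph{swap} we mean that one agent with a strict preference exchanges two adjacent alternatives. The first lemma is standard.

\begin{lemma}\label{lem:local}
Let $f$ be strategyproof.
\begin{enumerate}[(i)]
\item If agent $i$ replaces $R_i$ by a strict preference obtained by breaking its ties, then $f_C$ is unchanged for every class $C$ of $R_i$.
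\item A swap of $a$ and $b$ changes $f$ by a multiple of $\one_a-\one_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U$ is an upper set of both reports, then strategyproofness applied in both directions shows that $f_U$ is unchanged. In (i), every class of $R_i$ is such a set or the difference of two nested ones. In (ii), the same is true of $\{a,b\}$ and of every singleton outside $\{a,b\}$.
\end{proof}

The next lemma will be applied to the restriction of $f-\rho$ to one cell. It makes no assumption on signs.

\begin{lemma}\label{lem:signed}
Let $K$ be a nonempty set of agents and let $S\subseteq A$ with $|S|\neq2$. Suppose that $d:\cL^K\to\mathbb{R}^S$ has the following properties.
\begin{enumerate}[(a)]
\item A swap of $a$ and $b$ changes $d$ by a multiple of $\one_a-\one_b$ if $a,b\in S$, and leaves $d$ unchanged otherwise.
\item $d_x(P)=0$ whenever some $y\in S$ is ranked above $x$ by all agents in $K$.
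\item $d_S(P)=0$ for all $P$.
\item Permuting the reports of the agents in $K$ does not change $d$.
\end{enumerate}
Then $d=0$.
\end{lemma}

\begin{proof}
If $|S|\le1$, this follows from (c). So let $|S|\ge3$. Two strict preferences that agree on $S$ are connected by swaps none of which exchanges two members of $S$. By (a), $d$ therefore depends only on the rankings of $S$. We place $A\setminus S$ at the bottom of all rankings and ignore it from now on.

Suppose that agent $i$ ranks $a$ immediately above $b$ in $P$, and let $P^i$ be the profile after she swaps them. Put $g(P)=d_a(P)-d_a(P^i)$, so that
\[
d(P)-d(P^i)=g(P)(\one_a-\one_b).
\]

\emph{Step 1.} Let another agent $j$ swap a pair other than $\{a,b\}$, turning $P$ into $P^j$ and $P^i$ into $P^{ij}$. Then
\[
\bigl(g(P)-g(P^j)\bigr)(\one_a-\one_b)=\bigl(d(P)-d(P^j)\bigr)-\bigl(d(P^i)-d(P^{ij})\bigr).
\]
One of $a$ and $b$ lies outside the pair swapped by $j$, and the right-hand side is zero in that coordinate. So $g(P)=g(P^j)$. In particular, for any $c\in S\setminus\{a,b\}$, the value of $g$ does not change when all agents other than $i$ raise $c$ to the top.

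\emph{Step 2.} Suppose that $a$ is not the top alternative of $i$, and let $c$ be her top alternative. Once the other agents have raised $c$ to the top, everybody ranks $c$ above $a$, both before and after the swap by $i$. By (b) and Step 1, $g(P)=0$. Thus swaps below the first position have no effect, and $d$ depends only on the agents' top alternatives.

\emph{Step 3.} Fix distinct $a,b,c\in S$. By Steps 1 and 2, changing the top alternative of $i$ from $b$ to $a$ adds $\gamma(\one_a-\one_b)$ to $d$, where $\gamma$ can be evaluated at a profile in which all other agents have top $c$. So $\gamma$ does not depend on the reports of the other agents, and by (d) it does not depend on $i$. By (b) and (c), $d=0$ whenever all agents have the same top alternative. Moving the agents one at a time from top $b$ to top $a$ gives $|K|\gamma=0$. Since $a$ and $b$ were arbitrary, $d$ is constant, and hence zero.
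\end{proof}

\subsection{Rigid profiles}

Given a profile $R$, let $W(R)$ be the set of agents whose preferences are not strict. We use two conditions on $R$.

\medskip
\textbf{The No Pairs Condition}: For every $J\subseteq W(R)$, no undominated $J$-cell has exactly two elements.

\medskip
\textbf{The Independence Condition}: For every $J\subseteq W(R)$, the following holds. If real numbers attached to the undominated $J$-cells sum to zero, and also sum to zero within each class of each agent in $J$, then they are all zero.

\medskip
A profile is \emph{rigid} if it satisfies both conditions.

\begin{theorem}\label{th:rigid}
Let $f$ be admissible and let $R$ be rigid. Then $f_Q(R)=\rho_Q(R)$ for every clone set $Q$. In particular, $f(R)=\rho(R)$ if some agent has a strict preference.
\end{theorem}

\begin{proof}
Let $J=W(R)$ and $K=N\setminus J$. We use induction on $|J|$. Keep $R_J$ fixed and, for $P\in\cL^K$, put
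\[
d(P)=f(R_J,P)-\rho(R_J,P).
\]
Clearly $d_A(P)=0$. We claim that
\begin{equation}\label{eq:classes}
d_C(P)=0\quad\text{for all $P$, all $j\in J$ and all classes $C$ of $R_j$.}
\end{equation}
There is nothing to prove if $J=\varnothing$. Otherwise, break all ties of agent $j$ in $(R_J,P)$. The new profile is rigid, since the two conditions for it involve only subsets of $J\setminus\{j\}$. Its clone sets are singletons, so $f$ and $\rho$ agree there by the induction hypothesis. Lemma~\ref{lem:local}(i), applied to both mechanisms, gives \eqref{eq:classes}.

Suppose first that $K=\varnothing$, so that the $J$-cells are the clone sets. By efficiency, $d$ is zero on the dominated ones. By \eqref{eq:classes} and the Independence Condition, it sums to zero on each of the others, as required.

Suppose now that $K\neq\varnothing$. By Lemma~\ref{lem:local}(ii), a swap of $a$ and $b$ by an agent in $K$ changes $d$ by a multiple of $\one_a-\one_b$. If $a$ and $b$ lie in different $J$-cells, then some class of some $j\in J$ contains $a$ but not $b$, and \eqref{eq:classes} forces the multiple to be zero. Hence a swap involving an alternative $y$ can change $d$ only on the $J$-cell of $y$.

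Take $x$ in a dominated $J$-cell, and let $y$ be an alternative that dominates this cell. Then $x$ and $y$ lie in different $J$-cells. Let all agents in $K$ raise $y$ to the top. This does not change $d_x$, and at the resulting profile $y$ Pareto dominates $x$. Since $f$ and $\rho$ are efficient, $d_x(P)=0$ for all $P$.

So $d(P)$ is supported on the undominated $J$-cells. By \eqref{eq:classes} and the Independence Condition, $d_S(P)=0$ for each undominated $J$-cell $S$. The restriction of $d$ to such a cell therefore satisfies (a) and (c) of Lemma~\ref{lem:signed}. It satisfies (b) by efficiency, because the agents in $J$ are indifferent on $S$. It satisfies (d) by anonymity. The No Pairs Condition gives $|S|\ne2$, so $d$ vanishes on $S$. Hence $d=0$.
\end{proof}

The next proposition describes two large families of rigid profiles.

\begin{proposition}\label{prop:rigid}
A profile $R$ is rigid in each of the following cases.
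\begin{enumerate}[(i)]
\item At least three alternatives belong to the top class of every agent in $W(R)$.
\item The No Pairs Condition holds and each agent has at most one class that is not a singleton.
\end{enumerate}
\end{proposition}

\begin{proof}
Both conditions hold for $J=\varnothing$, so take a nonempty $J\subseteq W(R)$. In case (i), the intersection of the top classes of the agents in $J$ is the only undominated $J$-cell, and it has at least three elements. Both conditions follow. In case (ii), let $C_j$ be the non-singleton class of $j\in J$. Every $J$-cell other than $\bigcap_{j\in J}C_j$ is itself a singleton class of some agent in $J$, so any number attached to it is zero. The remaining number, if there is one, is zero because the total is zero.
\end{proof}

Neither condition can be dropped from Theorem~\ref{th:rigid}. Both examples below are defined on the full domain.

\begin{remark}\label{rem:pair}
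Modify each serial dictatorship by stopping as soon as exactly two alternatives remain. Choose between them by a majority vote of all agents, with indifferent agents abstaining and a fair coin breaking ties. An agent who is called still obtains a best element of the set she faces, and an agent who is not called only takes part in a vote between two fixed alternatives. A Pareto dominated alternative can reach the vote only together with an alternative that dominates it, and then it loses. So the average $f$ over all orders is admissible.

Let $A=\{a,b,c\}$. Agent $1$ approves $\{a,b\}$, agents $2$ and $3$ have the ranking $a,b,c$, and agent $4$ has the ranking $b,a,c$. The Independence Condition holds, but $f_a=3/4$ and $\rho_a=2/3$.
\end{remark}

\begin{remark}\label{rem:cycle}
Arrange twelve alternatives in a $2\times2$ array of blocks of three. At the profile $R^*$ there are four agents, who approve the two rows and the two columns respectively. The No Pairs Condition holds, no alternative is Pareto dominated, and $\rho(R^*)$ is uniform. Let $f=\rho$, except that at $R^*$ and its permutations we add a small $\eta>0$ to each alternative in the diagonal blocks and subtract $\eta$ from each of the others. Then $f$ is anonymous and efficient.

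To check strategyproofness, it suffices by symmetry to consider an agent $i$ who approves a row $T$ in $R^*$ and faces $R^*_{-i}$. The probabilities of $T$ and $A$ have not changed. So it is enough to show that $\rho_U(R_i,R^*_{-i})>\rho_U(R^*)$ whenever $U\notin\{T,A\}$ is an upper set of $R_i$. The weak inequality holds for each order of the agents, and we exhibit an order for which it is strict. If $T\not\subseteq U$, call $i$ and then an agent whose column meets $T\setminus U$. If $T\subseteq U$, then the other row $T'$ meets $U$ but is not contained in it. Call the agent who approves $T'$, then $i$, and then an agent whose column meets $T'\setminus U$. In both cases the outcome is surely in $U$ under $R_i$, but not under $R_i^*$. Hence $f$ is admissible for small $\eta$.
\end{remark}

\section{Computing the Lottery}

In this section, a \emph{family} consists of one mechanism for each $n\ge1$ and $m\ge3$, defined on a domain that contains all strict and all dichotomous preferences. Mechanisms for different $n$ and $m$ need not be related. The input of the computational problem is a dichotomous profile $R$ and an alternative $x$. Since $f_x(R)$ could be irrational, we only ask for it to a given precision. Hardness is with respect to polynomial-time Turing reductions.

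\subsection{The requirements hold exactly}

Let $G=(V,E)$ be a graph with $v\ge2$ vertices, none of them isolated. A \emph{vertex cover} is a set of vertices that meets every edge. Let $c_k$ be the number of vertex covers of size $k$, and let $\tau$ be the smallest size of a vertex cover. We use three known facts.
\begin{enumerate}[(F1)]
\item Computing $\sum_k c_k$ is \#P-hard \cite{valiant,vadhan}.
\item There is $\alpha>0$ such that it is NP-hard to estimate $\tau$ within a factor $1+\alpha$ in graphs of maximum degree three \cite{berman}.
\item Under the Exponential Time Hypothesis, $\tau$ cannot be computed in time $2^{o(v+|E|)}$ \cite{ipz}.
\end{enumerate}

For an integer $M\ge1$, we define a dichotomous profile $R(G,M)$, following Aziz, Brandt and Brill \cite{abb}. The set of alternatives is $X\cup E$, where $X$ consists of three new elements. The set of agents is $V\cup Z$, where $|Z|=M$. So $m=|E|+3$ and $n=v+M$. Agent $u\in V$ approves $X$ and all edges that do not contain $u$. Every agent in $Z$ approves $E$.

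Let $p(G,M)$ be the probability that, in a uniformly random order of the agents, those who precede the first member of $Z$ form a vertex cover. Counting orders gives
\begin{equation}\label{eq:p}
p(G,M)=\frac{1}{n!}\sum_{k=0}^{v}c_k\,k!\,M\,(n-k-1)!.
\end{equation}

The profile $R(G,M)$ need not be rigid. Nevertheless, the total probability of $X$ is determined.

\begin{lemma}\label{lem:value}
If $f$ is admissible, then $f_X(R(G,M))=p(G,M)$.
\end{lemma}

\begin{proof}
Break all ties of the agents in $Z$, one agent at a time, and call the resulting profile $\widehat R$. Since $X$ is a class of each of these agents, Lemma~\ref{lem:local}(i) shows that $f_X$ does not change. The agents with ties in $\widehat R$ all have $X$ in their top class. By Proposition~\ref{prop:rigid}(i) and Theorem~\ref{th:rigid}, $f(\widehat R)=\rho(\widehat R)$.

Consider a serial dictatorship at $\widehat R$, and let $B\subseteq V$ be the set of agents called before the first member of $Z$. That member faces $X$ together with the edges that do not meet $B$. She prefers every edge to every element of $X$. So the outcome is in $X$ if and only if $B$ is a vertex cover.
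\end{proof}

We can now state the main result.

\begin{theorem}\label{th:hard}
There is a constant $c>0$ such that the following hold for every family $f$ of admissible mechanisms.
\begin{enumerate}[(i)]
\item It is \#P-hard to compute $f_x(R)$, even with an additive error of up to $1/(7\cdot n!)$.
\item It is NP-hard to approximate $f_x(R)$ within a factor $n^{cm}$.
\item Under the Exponential Time Hypothesis, the task in (i) cannot be performed in time $2^{o(m)}n^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), add the estimates for the three alternatives in $X$ at the profile $R(G,M)$. By Lemma~\ref{lem:value}, this gives the integer $n!\,p(G,M)$ with an error of at most $3/7$, and so gives it exactly. By \eqref{eq:p},
\[
\frac{n!}{M!}\,p(G,M)=\sum_{k=0}^{v}c_k\,k!\;M(M+1)\cdots(M+v-k-1),
\]
where the empty product is $1$. The $k$th product is a monic polynomial in $M$ of degree $v-k$, so these products form a basis of the polynomials of degree at most $v$. The values at $M=1,\ldots,v+1$ therefore determine $c_0,\ldots,c_v$. All numbers in this linear system have polynomially many bits, so it can be solved in polynomial time. Part (i) follows from (F1).

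The same computation yields $\tau$. It uses $3(v+1)$ instances, each with $m=|E|+3$ and $n\le2v+1$. So (iii) follows from (F3).

For (ii), let $G$ have maximum degree three. Then $|E|\le3\tau$, and so $m\le6\tau$. Fix an integer $r\ge2$ and take $M=v^r-v$, so that $n=v^r$. The event defining $p(G,M)$ occurs if the order begins with a given list of the vertices of a smallest cover, followed by a given member of $Z$. It can occur only if the first $\tau$ agents all belong to $V$. Hence
\begin{equation}\label{eq:bounds}
n^{-(\tau+1)}\le p(G,M)\le (v/n)^{\tau}=n^{-(1-1/r)\tau}.
\end{equation}
Adding the approximations for the three alternatives in $X$ gives a number $\hat p$ within a factor $n^{cm}\le n^{6c\tau}$ of $p(G,M)$. By \eqref{eq:bounds},
\[
(1-1/r-6c)\,\tau\le-\log_n\hat p\le(1+6c)\,\tau+1.
\]
Graphs in which $\tau$ is below a fixed constant can be handled by enumeration. So, if $r$ is large enough and $c$ is small enough in terms of $\alpha$, we can estimate $\tau$ within a factor $1+\alpha$. Part (ii) follows from (F2).
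\end{proof}

\begin{remark}
Each assumption is needed. A serial dictatorship fails only anonymity, the constant uniform lottery fails only efficiency, and the maximal recursive rule \cite{aziz} fails only strategyproofness. Random dictatorship is admissible on the strict domain, and the uniform lottery over the most approved alternatives is admissible on the dichotomous domain \cite{bms}. All five can be computed in polynomial time.
\end{remark}

\begin{remark}
Parts (ii) and (iii) are tight up to the constant in the exponent. Under RSD, an agent who is indifferent on the current set has no further effect. So the next agent to shrink the set is uniformly distributed over those who are not indifferent on it. This gives a recursion over the subsets of $A$ that computes $\rho$ in time $2^m(nm)^{O(1)}$. Since the set shrinks at most $m-1$ times, it also shows that every positive probability is at least $1/(mn^{m-1})$. The support of $\rho$ can be found in polynomial time \cite{abb}, so $\rho$ can be approximated in polynomial time within a factor $mn^{m-1}$.
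\end{remark}

\subsection{The requirements hold approximately}

Suppose now that the planner tolerates small errors. A mechanism is \emph{$\varepsilon$-admissible} if permuting the agents changes no probability by more than $\varepsilon$, no Pareto dominated alternative receives more than $\varepsilon$, and no misreport raises the probability of an upper set by more than $\varepsilon$.

\begin{theorem}\label{th:robust}
There is a constant $\kappa$ such that Theorem~\ref{th:hard} holds for every family of $(nm)^{-\kappa n}$-admissible mechanisms.
\end{theorem}

\begin{proof}
Let $f$ be $\varepsilon$-admissible, and fix $G$ and $M$. We follow the errors through the proof of Lemma~\ref{lem:value}. The probability of a set that is an upper set of two reports now differs by at most $\varepsilon$ between them. So each probability that was unchanged in the proof of Lemma~\ref{lem:local} changes by at most $2\varepsilon$.

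Consider the profiles $(R_J,P)$ in which a set $J\subseteq V$ of agents report as in $R(G,M)$ and the agents in $K=N\setminus J$ report strict preferences. Notice that $K\supseteq Z$ is nonempty. Let $\delta_t$ be the largest value of $\|f-\rho\|_\infty$ at such profiles with $|J|=t$, and let $\delta_{-1}=0$.

Fix $J$ with $|J|=t$, define $d$ as in the proof of Theorem~\ref{th:rigid}, and put $\eta=m\delta_{t-1}+2\varepsilon$. Write $\approx$ for equality up to an error of at most $(nm)^\beta\eta$ in each coordinate, where $\beta$ is an absolute constant. Adding at most $nm^2$ such relations gives another one, with a larger $\beta$. Below, $\beta$ is increased only a fixed number of times.

In place of \eqref{eq:classes} we have $|d_C(P)|\le\eta$. It follows that a swap of $a$ and $b$ changes $d$ by $\approx$ a multiple of $\one_a-\one_b$, and by $\approx0$ if $a$ and $b$ lie in different $J$-cells. Let $S\supseteq X$ be the only undominated $J$-cell. Raising an element of $X$ to the top of all rankings in $K$ takes at most $nm$ swaps and makes every $x\notin S$ Pareto dominated. So $d_x\approx0$ for $x\notin S$, and hence $d_S\approx0$. Thus the restriction of $d$ to $S$ satisfies (a)--(d) of Lemma~\ref{lem:signed} with $\approx$ in place of equality.

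Now repeat the proof of that lemma. Moving $A\setminus S$ to the bottom takes at most $nm^2$ swaps. Step 1 reads off one coordinate to obtain $g(P)\approx g(P^j)$, and uses this at most $nm$ times. Step 2 gives $g\approx0$ for swaps below the first position, and two profiles with the same top alternatives are connected by at most $nm^2$ such swaps. Step 3 adds at most $n$ relations and divides by $|K|\ge1$ to obtain $\gamma\approx0$. Finally, every profile is at most $n$ changes of top alternative away from one in which all tops agree. Hence $d\approx0$, that is,
\[
\delta_t\le(nm)^\beta\,(m\delta_{t-1}+2\varepsilon).
\]

Iterating this for $t=0,\ldots,v$ bounds the error at $\widehat R$. Passing from $\widehat R$ to $R(G,M)$ changes $f_X$ by at most $2M\varepsilon$. Since $v<n$, there is an absolute constant $\kappa_0$ such that
\[
|f_X(R(G,M))-p(G,M)|\le(nm)^{\kappa_0n}\,\varepsilon .
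\]
Choose $\kappa$ so that the right-hand side is at most $n^{-n}/20$ when $\varepsilon=(nm)^{-\kappa n}$. In parts (i) and (iii), the integer $n!\,p(G,M)$ is then obtained with an error of at most $3/7+1/20<1/2$. In part (ii), \eqref{eq:bounds} gives $p(G,M)\ge n^{-n}$, so $f_X$ is within a factor $2$ of $p(G,M)$. This moves the bounds on $-\log_n\hat p$ by at most $1$, and the argument is unaffected.
\end{proof}

\begin{remark}
Errors that are only polynomially small are a different matter. Draw a list of $O(nm\log m/\varepsilon^2)$ random orders once and for all, and average the corresponding serial dictatorships. This mechanism is efficient and strategyproof, and its probabilities are easily computed from the list. There are at most $m^{mn}$ profiles. By Hoeffding's inequality and the union bound, with probability at least $1/2$ the mechanism is within $\varepsilon/2$ of $\rho$ at all of them, and so is $\varepsilon$-admissible.
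\end{remark}

\section{Ties and Clones}

In this section, agents may report any preference. We show that two further conditions rule out the modifications in Remarks~\ref{rem:pair} and~\ref{rem:cycle}, and with them every other departure from RSD.

\subsection{The set of alternatives is fixed}

By Lemma~\ref{lem:local}(ii), an agent with a strict preference who swaps two alternatives affects only those two. The first condition asks the same of an agent who breaks a tie.

\medskip
\textbf{Local Tie-Breaking}: If an agent orders the members of one of her classes $C$ strictly and keeps all other comparisons, then $f_x$ is unchanged for every $x\notin C$.

\medskip
Call a profile \emph{pair-free} if for every $J\subseteq N$ no $J$-cell has exactly two elements.

\begin{proposition}\label{prop:ltb}
Let $f$ be admissible and satisfy Local Tie-Breaking. Then $f_Q(R)=\rho_Q(R)$ for every pair-free profile $R$ and every clone set $Q$.
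\end{proposition}

\begin{proof}
Notice first that $\rho$ satisfies Local Tie-Breaking. Fix an order, and consider the set faced by the agent who breaks $C$. If her best alternatives in this set lie in $C$, then the outcome is in $C$ under both reports. Otherwise, both reports have the same effect.

Let $D=f-\rho$. We use induction on the total number of non-singleton classes in $R$. A profile remains pair-free when an agent breaks a class into singletons, since every new cell is an old cell or a singleton. It also remains pair-free when one strict preference is replaced by another.

Suppose first that some agent has a non-singleton class $C$ that does not contain $Q$. Then $C\cap Q=\varnothing$. When she breaks $C$, the set $Q$ remains a clone set and $D_Q$ does not change. So $D_Q(R)=0$ by the induction hypothesis.

Otherwise, each agent $j$ in $J=W(R)$ has exactly one non-singleton class $C_j$, and $Q$ is contained in the $J$-cell $S=\bigcap_{j\in J}C_j$. (If $J=\varnothing$, then $S=A$.) Let $K=N\setminus J$ and $P\in\cL^K$. The profile $(R_J,P)$ is pair-free and has the same number of non-singleton classes as $R$. The previous paragraph applies to each of its clone sets outside $S$. So $D(R_J,P)$ sums to zero on each of them, and therefore $D_S(R_J,P)=0$.

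If $K=\varnothing$, then $S=Q$ and we are done. If $K\ne\varnothing$, then clone sets are singletons, so $d(P)=D(R_J,P)$ vanishes outside $S$. Together with Lemma~\ref{lem:local}(ii), this gives property (a) of Lemma~\ref{lem:signed}. We have just shown (c), while (b) and (d) follow from efficiency and anonymity. Since $|S|\ne2$, we conclude that $d=0$.
\end{proof}

\subsection{The set of alternatives varies}

Keep $n$ fixed, and suppose that $f$ is defined for every finite set $A$ of at least three alternatives from an infinite universe. It is \emph{neutral} if permuting the alternatives permutes the lottery accordingly.

\medskip
\textbf{Cloning Invariance}: If a new alternative is added and every agent is indifferent between it and an existing alternative $x$, then $f_Q$ is unchanged for every clone set $Q$ that does not contain $x$.

\begin{theorem}\label{th:char}
A mechanism is admissible and neutral and satisfies Local Tie-Breaking and Cloning Invariance if and only if it is RSD.
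\end{theorem}

\begin{proof}
We have seen that $\rho$ is admissible and satisfies Local Tie-Breaking, and it is clearly neutral. Under a serial dictatorship, a copy of $x$ survives exactly as long as $x$ does and has no effect on which other alternatives survive. The final set is a clone set, so Cloning Invariance holds.

Conversely, let $f$ have the stated properties and take any profile $R$. Add two copies of every alternative, one at a time. By Cloning Invariance, and because probabilities sum to one, each enlarged clone set has the same probability as the clone set it came from. This is true under both $f$ and $\rho$. In the final profile every clone set has at least three elements. Since cells are unions of clone sets, this profile is pair-free. Proposition~\ref{prop:ltb} now gives $f_Q(R)=\rho_Q(R)$ for every clone set $Q$ of $R$.

Exchanging two members of $Q$ leaves $R$ unchanged. By neutrality, both mechanisms divide the probability of $Q$ equally among its members. Hence $f(R)=\rho(R)$.
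\end{proof}

\end{document}
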